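\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\SO}{\mathrm{SO}}

\title{Forcing Distances in Unit Distance Graphs of High Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Beckman--Quarles theorem says that for $d\geq 2$, a map from $\R^d$ to itself that preserves unit distances is an isometry. Tyszka showed that every algebraic distance is already forced by a finite unit distance graph. Both proofs are built on equilateral triangles. We prove that short cycles are not needed: in every dimension $d\geq 2$, every algebraic distance is forced by an induced unit distance graph of arbitrarily large girth. More generally, we characterise the finite point sets whose shape can be forced in this way. We then show that recognising unit distance graphs in $\R^d$ is $\ER$-complete for graphs of arbitrarily large fixed girth and bounded maximum degree. This holds for each of the three usual definitions of a unit distance graph. Finally, we find a spanning subgraph of the unit distance graph of $\R^d$ that has arbitrarily large girth and still satisfies the Beckman--Quarles theorem.
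\end{abstract}

\section{Introduction}\label{s-intro}

We study graphs that can be drawn in $\R^d$, for a fixed $d\geq 2$, with all edges of length~$1$. Let $G=(V,E)$ be a graph. A {\it realisation} of $G$ is a map $f:V\to\R^d$ with $|f(u)-f(v)|=1$ for every $uv\in E$. An injective realisation is an {\it embedding}. An embedding is {\it faithful} if no two non-adjacent vertices are placed at distance~$1$. The three notions differ already in the plane. The graph $K_{2,3}$ has a realisation but no embedding, and the $7$-vertex wheel with one spoke removed has an embedding but no faithful one. The problems {\sc Unit Realisation}, {\sc Unit Embedding} and {\sc Faithful Unit Embedding} ask whether a given graph has a map of the respective kind into~$\R^d$.

For $S\subseteq\R^d$, the {\it unit distance graph} $U(S)$ has vertex set $S$ and an edge between every two points at distance~$1$. Beckman and Quarles~\cite{BQ53} proved in 1953 that every realisation of $U(\R^d)$ is an isometry. We say that $S$ {\it fixes} a subset $T\subseteq S$ if every realisation of $U(S)$ preserves all distances between points of $T$. Tyszka~\cite{Ty00} proved that a pair of points is fixed by some finite set if and only if their distance is an algebraic number.

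\medskip
\noindent
{\bf Our Focus.}
The {\it girth} of a graph is the length of a shortest cycle, and is infinite if there is no cycle. The proofs of the two theorems above start from the regular simplex, and the known hardness proofs for the three recognition problems also use small rigid pieces. We ask what remains without such pieces:

\medskip
\noindent
{\it Which distances can be forced by unit distance graphs of large girth, and how hard is it to recognise these graphs?}

\medskip
\noindent
We have not seen these questions posed in exactly this form, and as far as we know both were open. One obstacle is that a graph of large girth looks like a tree around every vertex. Another is that every $(d+1)$-colourable graph has a realisation onto a regular simplex, in which the only distances are $0$ and $1$. So even in the plane, a graph that forces another distance must have chromatic number at least~$4$.

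\subsection{Other Relevant Known Results}\label{s-known}

{\bf Colouring.}
Erd\H{o}s asked whether there are $4$-chromatic graphs of arbitrarily large girth with an embedding in the plane. O'Donnell~\cite{OD00} constructed such graphs. Buci\'c and Davies~\cite{BD23} obtained arbitrary girth together with a chromatic number exponential in $d$. Recently, Tomon~\cite{To26} proved that every chromatic number attained by a finite unit distance graph in $\R^d$ is attained by an induced one of large girth.

\medskip
\noindent
{\bf Rigidity.}
Maehara~\cite{Ma91} proved that every positive algebraic number is a distance in some rigid framework of unit bars in the plane. Solymosi and White~\cite{SW19} found, by computer, infinitesimally rigid frameworks of unit bars with girth up to $12$, and asked for arbitrary girth. Rigidity concerns all vertices of a graph, but only the realisations close to a given one. Our first question concerns some of the vertices, but all realisations. The frameworks in~\cite{SW19} are bipartite, so they force no distance other than~$1$ in our sense.

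\medskip
\noindent
{\bf Recognition.}
The class $\ER$, which contains \NP, consists of the problems that reduce in polynomial time to the existential theory of the reals. Schaefer~\cite{Sc13} proved that recognising unit distance graphs in the plane is $\ER$-complete; see also Abel et al.~\cite{Ab25}. Tikhomirov~\cite{Ti16} proved \NP-hardness for every $d\geq 3$. Kratochv\'{\i}l and Pergel~\cite{KP07} asked whether large girth makes geometric intersection graphs easier to recognise. They showed that it does for polygon-circle graphs, whereas the problem stays \NP-hard for segment graphs.

\subsection{Our Results}\label{s-ours}

In Section~\ref{s-girth} we answer the first question for all $d\geq 2$ and $g\geq 3$. A finite set $T\subseteq\R^d$ is fixed by a finite set $S$ with $U(S)$ of girth at least $g$ if and only if all distances in $T$ are algebraic and $U(T)$ has girth at least~$g$ (Theorem~\ref{t-main}). In particular, graphs of large girth force exactly the same distances as arbitrary finite graphs.

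We follow Tyszka's plan~\cite{Ty00} of combining a gadget that is exact near one realisation with a gadget that controls all realisations approximately. The work lies in building both without short cycles. We obtain them from a random subset of a Cartesian power of a unit distance graph. This subset only guarantees that {\it some} copy of the original graph keeps its shape, and the copy depends on the realisation. We remove this dependence by nearly taut paths in one gadget, and by an extremal choice in the other.

In Section~\ref{s-hard} we answer the second question. All three recognition problems are $\ER$-complete, in every dimension $d\geq 2$, for graphs of girth at least $g$ and bounded maximum degree (Theorem~\ref{t-hard}). In Section~\ref{s-con} we derive a version of the Beckman--Quarles theorem without short cycles (Theorem~\ref{t-bq}) and give two open problems.

\section{Preliminaries}\label{s-pre}

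Throughout, $d\geq 2$ and $g\geq 3$ are fixed integers, and $[k]=\{1,\ldots,k\}$. A path or cycle is {\it short} if it has fewer than $g$ edges. A finite set $S\supseteq T$ is a {\it sparse extension} of $T$ if $U(S)$ has no short cycle and every short path of $U(S)$ with both ends in $T$ lies entirely in~$T$. Note that a sparse extension of a sparse extension of $T$ is a sparse extension of $T$.

We use three known results. The first combines Theorem~1 of~\cite{Ty00}, the lemma in its proof, and Remark~2 there. These are stated for two points; for larger sets we take a union over all pairs.

\begin{theorem}[\cite{Ty00}]\label{t-tyszka}
Let $T\subseteq \R^d$ be finite.
\begin{itemize}
\item[(i)] Some finite set fixes $T$ if and only if all distances in $T$ are algebraic.
\item[(ii)] For every $\eta>0$ there is a finite set $P\supseteq T$ such that every realisation of $U(P)$ changes each distance in $T$ by at most $\eta$.
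\end{itemize}
\end{theorem}

\begin{theorem}[\cite{Sc13}]\label{t-schaefer}
{\sc Unit Realisation} in the plane is $\ER$-complete.
\end{theorem}

\noindent
The {\it sign pattern} of a list of real polynomials at a point records which of them are negative, zero and positive there.

\begin{theorem}[see {\cite[Theorem~6.2.1]{Ma02}}]\label{t-signs}
For $m\geq \ell\geq 2$, any $m$ polynomials of degree at most $b$ in $\ell$ real variables have at most $(50bm/\ell)^\ell$ sign patterns.
\end{theorem}

\noindent
We now make two observations. The second is the usual reason why an extra bar braces a parallelogram in a linkage (see~\cite{KM02}).

\begin{observation}\label{o-generic}
Let $c,z_1,\ldots,z_N\in\R^d$. For almost all $(\rho_1,\ldots,\rho_N)\in\SO(d)^N$ the following hold:
\begin{itemize}
\item[(i)] if at least two of $c,z_1,\ldots,z_N$ are non-zero, then $|c+\sum_i\rho_iz_i|\notin\{0,1\}$;
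\item[(ii)] any $d$ non-zero vectors among $\rho_1z_1,\ldots,\rho_Nz_N$ are linearly independent.
\end{itemize}
\end{observation}

\begin{proof}
The squared norm in (i) and the determinants in (ii) are analytic functions on the connected manifold $\SO(d)^N$. They are not constant, as $\SO(d)$ acts transitively on every sphere centred at the origin. Hence their level sets have measure zero.
\end{proof}

\begin{observation}\label{o-affine}
An affine map from $\R$ to $\R^d$ that has the same norm at three points is constant.
\end{observation}

\begin{proof}
The polynomial $|a+tb|^2$ in $t$ has degree at most $2$ and takes one value three times. So its coefficient $|b|^2$ is zero.
\end{proof}

\noindent
Finally, we show that a path with some slack can be added without creating further edges.

\begin{lemma}\label{l-path}
Let $Z\subseteq\R^d$ be finite, let $\ell\geq 3$, and let $a,b\in Z$ with $0<|a-b|<\ell$. We can add $\ell-1$ new points to $Z$ so that the new edges of the unit distance graph form a path of length $\ell$ from $a$ to $b$.
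\end{lemma}

\begin{proof}
Call a point on the unit sphere around a present point $x$ {\it free} if it is not present and has distance~$1$ from no present point other than $x$. The free points form an open dense subset of this sphere. Starting from $x_0=a$, we can therefore choose $x_1,\ldots,x_{\ell-3}$ in turn so that $x_i$ is a free point around $x_{i-1}$ and $|x_i-b|<\ell-i$.

Let $x=x_{\ell-3}$, so $0<|x-b|<3$. Take an isosceles trapezoid $xyzb$ with $|x-y|=|y-z|=|z-b|=1$. Its diagonals have length $\sqrt{1+|x-b|}$, which lies strictly between $1$ and $2$. Hence the unit spheres around $y$ and $b$ meet transversally at $z$, and those around $x$ and $z$ meet transversally at $y$. So every small move of $y$ on the unit sphere around $x$ can be followed by a small move of $z$ that keeps the three unit lengths, and vice versa. We first move $y$ to a free point around $x$. We then move $z$ to a free point around $b$, by so little that $y$ stays free, and add both points.
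\end{proof}

\section{Forcing Distances for Arbitrary Given Girth}\label{s-girth}

We first prove a sampling lemma (Section~\ref{s-sample}) and describe our random construction (Section~\ref{s-power}). We then use them to force distances approximately (Section~\ref{s-approx}) and exactly (Section~\ref{s-exact}).

\subsection{Sampling}\label{s-sample}

A {\it $k$-system} on a finite set $\Omega$ is a graph $J$ on $\Omega$ in which every edge has a set of forbidden ways to colour its two ends with colours from $[k]$. A colouring {\it violates} an edge if it colours the ends in a forbidden way. A colouring of a subset of $\Omega$ is {\it valid} if it violates no edge inside that subset.

The next lemma is a standard application of the container method of Kleitman and Winston~\cite{KW82}; see~\cite{BS23} for a similar use in property testing.

\begin{lemma}\label{l-sample}
For all integers $k,C\geq 1$ there are $c,K_0>0$ with the following property. Suppose that a $k$-system on $\Omega$ has maximum degree at most $CD$, and that every colouring of $\Omega$ violates at least $D|\Omega|/C$ edges. Let $W$ contain each element of $\Omega$ independently with probability $p\geq K_0/D$. Then, with probability at least $1-e^{-cp|\Omega|}$, no set obtained from $W$ by deleting at most $cp|\Omega|$ elements has a valid colouring.
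\end{lemma}

\begin{proof}
Put $m=|\Omega|$, $\theta=D/(2C)$, $\gamma=1/(2C^2)$ and $c=\gamma/16$. Let $J^*$ be the graph on $\Omega\times[k]$ in which $(z,i)$ and $(z',i')$ are adjacent if giving $z,z'$ the colours $i,i'$ violates an edge $zz'$. For $F\subseteq\Omega\times [k]$, let $N(F)$ be the set of vertices with a neighbour in $F$. Let $B(F)$ consist of the vertices outside $N(F)$ that have at most $\theta$ neighbours outside $N(F)$. Let $Z(F)$ consist of those $z\in\Omega$ for which no $(z,i)$ lies in $B(F)$.

Give each $z\notin Z(F)$ a colour $i$ with $(z,i)\in B(F)$, and colour $Z(F)$ arbitrarily. This violates at most $\theta m/2+CD|Z(F)|$ edges, and at least $Dm/C$. Hence $|Z(F)|\geq\gamma m$ for every $F$.

Suppose that $W'\subseteq W$ has a valid colouring and $|W\setminus W'|\leq cpm$. We view the colouring as an independent set $I$ of $J^*$. Start with $F=\emptyset$. As long as some vertex of $I$ has more than $\theta$ neighbours outside $N(F)$, add it to $F$. At the end, $|F|\leq t:=km/\theta$ and $F\subseteq I\subseteq B(F)$. So $F$ projects onto $|F|$ distinct elements of $W\setminus Z(F)$. Moreover, $W'$ is disjoint from $Z(F)$, and thus $|W\cap Z(F)|\leq\gamma pm/2$.

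For a fixed $F$, these two events concern disjoint parts of $\Omega$. By the Chernoff bound, they both hold with probability at most $p^{|F|}e^{-\gamma pm/8}$. Write $K=pD$. If $K$ is large enough in terms of $k$ and $C$, then
\[
\sum_{i\leq t}\binom{km}{i}p^i\;\leq\;\Big(\frac{ekmp}{t}\Big)^{t}\;=\;\exp\Big(\frac{2Ck}{K}\log\Big(\frac{eK}{2C}\Big)\,pm\Big)\;\leq\; e^{\gamma pm/16}.
\]
The union bound over $F$ completes the proof.
\end{proof}

\subsection{Random Subsets of Cartesian Powers}\label{s-power}

Let $P\subseteq\R^d$ be a set of $n\geq 2$ points such that $G=U(P)$ has no isolated vertex, and let $\eta>0$. Let $D$ be a large integer. Asymptotic notation refers to $D\to\infty$ with everything else fixed, and ``with high probability'' means with probability $1-o(1)$.

Put $N=n(D-1)+1$. For $v\in P$, let $\Omega_v$ be the set of words in $P^N$ in which $v$ occurs $D$ times and every other letter occurs $D-1$ times. Let $\Omega=\bigcup_{v\in P}\Omega_v$. Take a word in $\Omega_v$ and a position at which it has the letter $v$. By letting this position run through $P$, we obtain $n$ words, one in each $\Omega_w$. We call such a set of words a {\it line}. Every word lies on exactly $D$ lines, so there are $D|\Omega|/n$ lines. Two words of $\Omega$ lie on a common line if and only if they differ in exactly one position, and then this line is unique.

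We place the words in $\R^d$ in the way that is usual for Cartesian products, namely by
\[
(a_1,\ldots,a_N)\;\longmapsto\;\sum_{i=1}^N\rho_ia_i-(D-1)\sum_{v\in P}v .
\]
By Observation~\ref{o-generic}, we can choose the rotations $\rho_i$ close to the identity so that this map is injective and, after identifying each word with its image, the following hold:
\begin{itemize}
\item every point of $\Omega_v$ has distance less than $\eta$ from $v$;
\item every edge of $H=U(\Omega)$ lies in a line; and
\item any $d$ edges of $H$ that share a vertex and lie in distinct lines have linearly independent directions.
\end{itemize}
Every line is a congruent copy of $P$, so it induces a copy of $G$ in $H$. The maximum degree of $H$ is at most $nD$.

Let $A_0$ and $W$ be independent random subsets of $\Omega$ that contain each point independently with probability $(\log D)/D$ and $p=(\log D)^3/D$, respectively. Put $R=A_0\cup W$. Let $A$ be obtained from $A_0$ by deleting all vertices on short cycles of $H[A_0]$. Let $W'$ be obtained from $W$ by deleting all vertices on short cycles of $H[R]$. Finally, put $X=A\cup W'$. A short cycle of $H[X]$ could neither meet $W'$ nor lie in $A$. Hence $H[X]$ has girth at least $g$.

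A point of $\Omega$ is {\it anchored} if it has $d$ neighbours in $A$ that lie on distinct lines through it. For each anchored point we fix $d$ such neighbours, depending only on $A$, and call them its {\it anchors}. A {\it handle} of a line $L$ is a short path or short cycle of $H$ that starts and ends in $L$ and has at least one further vertex, with all further vertices in $R$. A line is {\it good} if all its points are anchored, it is disjoint from $R$, and it has no handle.

\begin{lemma}\label{l-random}
With high probability,
\begin{itemize}
\item[(i)] $|W\setminus W'|\leq |\Omega|/D$ and $|\Omega|/D\leq |A|\leq 2|\Omega|(\log D)/D$; and
\item[(ii)] at least half of all lines are good.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H^+\supseteq H$ be the graph that joins any two words on a common line. Along a cycle of $H^+$, each position changes either never or at least twice. Hence, for fixed $\ell$, the graph $H^+$ has $O(D^{\lfloor \ell/2\rfloor}|\Omega|)$ cycles of length $\ell$. Each point lies in $R$ independently with probability at most $2p=D^{-1+o(1)}$. As $\ell-\lfloor\ell/2\rfloor\geq 2$ for $\ell\geq 3$, the expected number of vertices on short cycles of $H[R]$ is at most $D^{-2+o(1)}|\Omega|$. Now (i) follows from Markov's inequality and the Chernoff bound for $|A_0|$.

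For (ii), it suffices to show that the expected number of lines that are not good is $o(D|\Omega|)$. Every point has a neighbour on each of its $D$ lines. With probability $1-o(1)$, at least $d$ of these $D$ neighbours lie in $A_0$. The expected number of points adjacent to $A_0\setminus A$ is at most $D^{-1+o(1)}|\Omega|$. So the expected number of points that are not anchored, or that lie in $R$, is $o(|\Omega|)$. Each of them lies on $D$ lines.

A handle that is a path with $j\geq 1$ inner vertices gives a cycle of length $j+2$ in $H^+$, and its ends determine its line. The expected number of these handles is $O(D^{\lfloor j/2\rfloor+1}p^j|\Omega|)\leq D^{o(1)}|\Omega|$. A handle that is a cycle has $j\geq 2$ vertices besides its starting point, and is a handle of $D$ lines. The expected number of these handles is $O(D^{\lfloor (j+1)/2\rfloor}p^j|\Omega|)\leq D^{-1+o(1)}|\Omega|$. In both cases, $o(D|\Omega|)$ lines are affected in expectation.
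\end{proof}

\subsection{Approximate Forcing}\label{s-approx}

The next lemma is a geometric form of the sparse incomparability lemma of Ne\v{s}et\v{r}il and R\"odl~\cite{NR89}. For proper colourings, and without the condition on where the points lie, the corresponding statement is Tomon's theorem~\cite{To26}.

\begin{lemma}\label{l-lift}
Let $P$ be as in Section~\ref{s-power}, let $\eta>0$ and let $k\geq 1$. There are disjoint finite sets $Y_v\subseteq\R^d$, for $v\in P$, with union $Y$, such that:
\begin{itemize}
\item[(i)] $U(Y)$ has girth at least $g$, and every point of $Y_v$ has distance less than $\eta$ from $v$;
\item[(ii)] for every colouring $\chi:Y\to[k]$ we can choose points $y_v\in Y_v$ such that, for every edge $uv$ of $U(P)$, some edge of $U(Y)$ has ends of colours $\chi(y_u)$ and $\chi(y_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $Y_v=W'\cap\Omega_v$, so (i) holds. Consider a $k$-system with graph $G=U(P)$ in which $P$ has no valid colouring. Copy it onto every line. This gives a $k$-system with graph $H$, in which every colouring of $\Omega$ violates an edge in each of the $D|\Omega|/n$ lines. We apply Lemma~\ref{l-sample} with $C=n$. There are $O(1)$ systems to consider, $p|\Omega|\to\infty$, and $|\Omega|/D=o(p|\Omega|)$. Hence, by Lemma~\ref{l-random}(i), with high probability $Y=W'$ has a valid colouring in none of them. We fix such an outcome.

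Given $\chi$, define a $k$-system on $G$ by allowing on each edge $uv$ exactly those colour pairs that occur on edges from $Y_u$ to $Y_v$. Then $\chi$ is valid in the copied system. By our choice of $Y$, the set $P$ has a valid colouring $(i_v)_{v\in P}$. As $G$ has no isolated vertex, each colour $i_v$ occurs on some $y_v\in Y_v$. These points satisfy (ii).
\end{proof}

\noindent
We cannot control which points $y_v$ are chosen. We therefore tie every candidate to the point that we want to control.

\begin{lemma}\label{l-pin}
Let $S_0\subseteq\R^d$ be a non-empty finite set such that $U(S_0)$ has girth at least $g$, and let $\varepsilon>0$. Then $S_0$ has a sparse extension $S$ such that every realisation of $U(S)$ changes each distance in $S_0$ by at most $\varepsilon$.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and a small $\eta\in(0,\frac12)$. For $s\in S_0$, put $s^\pm=s\pm(g-\eta)e$. By Theorem~\ref{t-tyszka}(ii), some finite set $P$ contains all points $s^\pm$ and is such that every realisation of $U(P)$ changes their mutual distances by at most $\eta$. By adding points, we may assume that $U(P)$ is connected.

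There is a $\delta>0$ such that every map $h:P\to\R^d$ that gives all edges of $U(P)$ a length in $[1-\delta,1+\delta]$ changes these distances by at most $2\eta$. Otherwise, take counterexamples with $\delta\to0$ that send a fixed point of $P$ to the origin. They are bounded, so a subsequence converges to a realisation that contradicts the choice of $P$.

Fix $o\in S_0$ and an integer $\ell\geq g$ with $\ell>|o-v|+1$ for all $v\in P$. Partition the closed ball of radius $\ell$ around the origin into finitely many, say $k$, cells of diameter at most $\delta/2$. Apply Lemma~\ref{l-lift} to $P$, $\eta/2$ and $k$. Translate the resulting set $Y$ by less than $\eta/2$, so that none of its points has distance $0$ or $1$ from a point of $S_0$. By Lemma~\ref{l-path}, we can now add
\begin{itemize}
\item a path of length $\ell$ from $o$ to each point of $Y$; and
\item for each $s\in S_0$, a path of length $g$ from $s$ to each point of $Y_{s^+}\cup Y_{s^-}$.
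\end{itemize}
Let $S$ be the resulting set. The graph $U(S)$ consists of $U(S_0)$, $U(Y)$ and these paths. So $S$ is a sparse extension of $S_0$.

Let $f$ be a realisation of $U(S)$. We may assume that $f(o)=0$, so $f(Y)$ lies in the ball of radius~$\ell$. Colour each $y\in Y$ by the cell that contains $f(y)$. Take the points $y_v$ from Lemma~\ref{l-lift}(ii), and put $h(v)=f(y_v)$. Under $h$, every edge of $U(P)$ has length in $[1-\delta,1+\delta]$. Hence $h$ changes the distances between the points $s^\pm$ by at most $2\eta$.

Let $m_s$ be the midpoint of $h(s^+)$ and $h(s^-)$. These two points are at least $2(g-2\eta)$ apart, and both are within distance $g$ of $f(s)$. By the parallelogram law,
\[
|f(s)-m_s|^2\leq g^2-(g-2\eta)^2\leq 4g\eta .
\]
Moreover, for $s,t\in S_0$ we have
\[
4|m_s-m_t|^2=\sum_{\alpha,\beta\in\{+,-\}}|h(s^\alpha)-h(t^\beta)|^2-|h(s^+)-h(s^-)|^2-|h(t^+)-h(t^-)|^2 .
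\]
If $h$ is replaced by the identity, the right-hand side equals $4|s-t|^2$. So $|m_s-m_t|^2$ differs from $|s-t|^2$ by at most $\eta$ times a constant that depends only on $g$ and $S_0$. The lemma follows by choosing $\eta$ small enough at the start.
\end{proof}

\subsection{Exact Forcing}\label{s-exact}

We now build the gadget that is exact near one realisation. Here we cannot round positions to finitely many cells. Instead, we count sign patterns.

\begin{lemma}\label{l-local}
Let $T\subseteq\R^d$ be a non-empty finite set such that all distances in $T$ are algebraic and $U(T)$ has girth at least $g$. Then $T$ has a sparse extension $S_0$ such that every realisation of $U(S_0)$ sufficiently close to the identity preserves all distances in $T$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t-tyszka}(i), some finite set $P$ fixes $T$. By adding points, we may assume that $G=U(P)$ has no isolated vertex. We apply the construction of Section~\ref{s-power} to $P$, with $\eta=1$. We first reveal $A_0$, and suppose that $|A|$ satisfies the bounds in Lemma~\ref{l-random}(i).

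Let $z\in\Omega$ be anchored, with anchors $a_1,\ldots,a_d$. The vectors $z-a_i$ are linearly independent. By the implicit function theorem, there are $0<\tau'<\tau$, common to all anchored points $z$, such that the following holds. If $y:A\to\R^d$ moves every point by less than $\tau'$, then exactly one point $x$ satisfies
\begin{equation}\label{e-anchor}
|x-z|<\tau\qquad\text{and}\qquad |x-y(a_i)|=1\quad\text{for all } i\in[d],
\end{equation}
and this point $\psi_z(y)$ depends continuously on $y$. We take $\tau$ so small that moving each point of $\Omega$ by less than $\tau$ creates no coincidence and no new unit distance. For such a map $y$, let $J(y)$ be the set of edges $zz'$ of $H$ with both ends anchored and $|\psi_z(y)-\psi_{z'}(y)|\neq 1$.

We first bound the number of different sets $J(y)$. An edge $zz'$ with anchored ends lies outside $J(y)$ if and only if there are points $x,x'$ with $|x-x'|=1$ that satisfy~\eqref{e-anchor} for $z$ and $z'$, respectively. This is a first-order formula that depends only on $d$. Its free variables are $z$, $z'$, $\tau$ and the images under $y$ of the anchors of $z$ and $z'$. By quantifier elimination over the reals, it is equivalent to a Boolean combination of sign conditions on $O(1)$ polynomials of degree $O(1)$. Hence $J(y)$ is determined by the sign pattern of $O(D|\Omega|)$ polynomials of bounded degree in the $d|A|$ coordinates of $y$. By Theorem~\ref{t-signs} and the bounds on $|A|$, the number of sets $J(y)$ is at most
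\[
\big(O(D^2)\big)^{d|A|}=\exp\big(O(|\Omega|(\log D)^2/D)\big)=\exp\big(o(p|\Omega|)\big).
\]

We now reveal $W$, which is independent of these sets. View each $J(y)$ as a $1$-system in which every edge is always violated. We apply Lemma~\ref{l-sample} with $C=2n$ to those $J(y)$ that have at least $D|\Omega|/(2n)$ edges, and take a union bound. Together with Lemma~\ref{l-random}, this shows that for large $D$ there is an outcome in which at least half of all lines are good and
\begin{equation}\label{e-hit}
\text{every set $J(y)$ with at least $D|\Omega|/(2n)$ edges has an edge inside $W'$.}
\end{equation}
We fix such an outcome.

Let ${\cal F}$ be the set of realisations of $H[X]$ that move every point by less than $\tau'$. It contains the identity. For $f\in{\cal F}$ we write $\psi_z(f)$ and $J(f)$ for $\psi_z(f|_A)$ and $J(f|_A)$. By uniqueness in~\eqref{e-anchor}, we have $f(z)=\psi_z(f)$ for every anchored $z\in X$. So $J(f)$ has no edge inside $W'$. By~\eqref{e-hit}, fewer than half of the $D|\Omega|/n$ lines contain an edge of $J(f)$. Hence the set ${\cal L}(f)$ of good lines that contain no edge of $J(f)$ is non-empty.

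Choose $f_0\in{\cal F}$ with $|{\cal L}(f_0)|$ minimum, and fix $L\in{\cal L}(f_0)$. If $f\in{\cal F}$ is close enough to $f_0$, then $J(f)\supseteq J(f_0)$ by continuity, and thus ${\cal L}(f)\subseteq{\cal L}(f_0)$. By minimality these two sets are equal, so $L\in{\cal L}(f)$. This means that $z\mapsto\psi_z(f)$ is a realisation of the copy $H[L]$ of $G$. Let $T'\subseteq L$ be the copy of $T$. As $P$ fixes $T$, we conclude that
\begin{equation}\label{e-exact}
\text{for all $f\in{\cal F}$ close to $f_0$, the map $z\mapsto\psi_z(f)$ preserves all distances in $T'$.}
\end{equation}

As $L$ is good, $T'$ is disjoint from $X$. Extend $f_0$ to $T'$ by $f_0(z)=\psi_z(f_0)$, and let $S_0=f_0(X\cup T')$. By the choice of $\tau$, the map $f_0$ is injective and identifies $U(S_0)$ with a subgraph of $H[X\cup T']$. This subgraph contains $H[X]$ and all edges from the points of $T'$ to their anchors. Neither $H[X]$ nor $H[T']$ has a short cycle, and $L$ has no handle. Hence $S_0$ is a sparse extension of $f_0(T')$.

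Let $f$ be a realisation of this subgraph that is close to $f_0$. Then $f|_X\in{\cal F}$, and uniqueness in~\eqref{e-anchor} gives $f(z)=\psi_z(f|_X)$ for all $z\in T'$. By~\eqref{e-exact}, the map $f$ preserves all distances in $T'$. In particular, $f_0(T')$ is congruent to $T$. After applying an isometry of $\R^d$ to $S_0$, we may assume that $f_0(T')=T$, which proves the lemma.
\end{proof}

\noindent
We combine the two gadgets to obtain our first main result.

\begin{theorem}\label{t-main}
Let $d\geq 2$ and $g\geq 3$, and let $T\subseteq\R^d$ be finite and non-empty. The following are equivalent:
\begin{itemize}
\item[(i)] all distances in $T$ are algebraic, and $U(T)$ has girth at least $g$;
\item[(ii)] $T$ is fixed by a sparse extension of $T$;
\item[(iii)] $T$ is fixed by a finite set $S$ such that $U(S)$ has girth at least $g$.
\end{itemize}
\end{theorem}

\begin{proof}
By definition, (ii) implies (iii). By Theorem~\ref{t-tyszka}(i), (iii) implies (i). Now assume (i), and take $S_0$ from Lemma~\ref{l-local}. Let $\sigma>0$ be such that every realisation of $U(S_0)$ that moves each point by less than $\sigma$ preserves all distances in $T$.

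A map from $S_0$ to $\R^d$ that preserves all distances extends to an isometry of $\R^d$. By compactness, there is therefore an $\varepsilon>0$ with the following property. If $f:S_0\to\R^d$ changes each distance by at most $\varepsilon$, then there is an isometry $\varphi$ such that $\varphi\circ f$ moves each point by less than $\sigma$.

Apply Lemma~\ref{l-pin} to $S_0$ and $\varepsilon$. The resulting set $S$ is a sparse extension of $T$. For every realisation $f$ of $U(S)$, there is an isometry $\varphi$ such that $\varphi\circ f$ moves each point of $S_0$ by less than $\sigma$. So $\varphi\circ f$, and hence $f$, preserves all distances in $T$.
\end{proof}

\section{Hardness for Arbitrary Given Girth}\label{s-hard}

We want to replace every edge of an instance by a gadget from Theorem~\ref{t-main}. However, different gadgets might then overlap or have unwanted unit distances between them. We first build a gadget whose inner vertices can be moved out of the way.

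\begin{lemma}\label{l-bar}
For every algebraic $r>1$ there is a graph $\Gamma_r$ of girth at least $g$, with two terminals that are not joined by a short path, such that:
\begin{itemize}
\item[(i)] every realisation of $\Gamma_r$ places the terminals at distance $r$;
\item[(ii)] for every finite $Z\subseteq\R^d$ and all $a,b\in Z$ with $|a-b|=r$, there is a finite set $Z'\supseteq Z$ such that $U(Z')$ is obtained from $U(Z)$ by attaching a copy of $\Gamma_r$ with terminals $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|a-b|=r$ and $|w|=2$. By Theorem~\ref{t-main}, the sets $\{a,b\}$ and $\{0,w,2w,3w\}$ are fixed by sparse extensions $B$ and $Q$, respectively. Let $\Gamma_r$ be the subgraph of the Cartesian product of $U(B)$ and $U(Q)$ induced by
\[
(\{a,b\}\times Q)\;\cup\;(B\times\{w,2w,3w\}),
\]
with terminals $(a,0)$ and $(b,0)$. It consists of two copies of $U(Q)$ and three copies of $U(B)$, glued at the six vertices in $\{a,b\}\times\{w,2w,3w\}$. A cycle that lies in no single copy, or a path between the terminals, must cross some copy between two of its distinguished points. Hence it is not short.

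Let $f$ be a realisation of $\Gamma_r$. Both $f(a,jw)$ and $f(b,jw)$ are affine functions of $j\in\{0,1,2,3\}$. Their difference has norm $r$ for $j=1,2,3$. By Observation~\ref{o-affine}, it has norm $r$ for $j=0$ as well. This proves (i).

For (ii), move $B$ by an isometry so that $a$ and $b$ are the given points. Place each vertex $(x,y)$ at $x+\rho y$, where $\rho\in\SO(d)$. Two vertices that differ in one coordinate keep their distance from $B$ or $Q$. By Observation~\ref{o-generic}, for almost all $\rho$ no two vertices that differ in both coordinates have distance $0$ or~$1$. Finally, let $z\in Z\setminus\{a,b\}$, and let $(x,y)$ be a non-terminal vertex, so $y\neq0$. If $x\neq z$, then $|x-z+\rho y|\notin\{0,1\}$ for almost all $\rho$. If $x=z$, then $y\in\{w,2w,3w\}$, so this distance is at least~$2$.
\end{proof}

\noindent
A {\it linkage} is a graph with a non-negative length on every edge. A {\it realisation} of a linkage is a map of its vertices to $\R^d$ that gives every edge its prescribed length. We use linkages as intermediate steps in the proof of our second main result.

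\begin{theorem}\label{t-hard}
For all $d\geq 2$ and $g\geq 3$ there is an integer $\Delta$ such that {\sc Unit Realisation}, {\sc Unit Embedding} and {\sc Faithful Unit Embedding} in $\R^d$ are $\ER$-complete for graphs of girth at least $g$ and maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}
Each problem asks for a real solution of a system of polynomial equations and inequalities, so it belongs to $\ER$. We reduce from {\sc Unit Realisation} in the plane (Theorem~\ref{t-schaefer}). Let $G$ be an instance, which we may assume to have no isolated vertex. We construct a graph $G'$ with the following two properties. If $G$ has a realisation in the plane, then $G'$ has a faithful embedding in $\R^d$. If $G'$ has any realisation in $\R^d$, then $G$ has one in the plane. This proves hardness of all three problems at once.

\medskip
\noindent
{\bf Step 1: raising the dimension.}
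Let $e_1,\ldots,e_d$ be the standard basis, and let $O=\{0,\pm2e_3,\ldots,\pm2e_d\}$. We define a linkage $\Lambda_1$ on $V(G)\times O$. For each $v\in V(G)$ and all distinct $o,o'\in O$, we join $(v,o)$ and $(v,o')$ with length $|o-o'|$. For each edge $uv$ of $G$ and each $o\in O$, we join $(u,o)$ and $(v,o)$ with length $2$. If $o\neq 0$, we also join $(u,0)$ and $(v,o)$ with length $2\sqrt2$.

A realisation $q$ of $G$ in the plane spanned by $e_1,e_2$ gives the realisation $(v,o)\mapsto 2q(v)+o$ of $\Lambda_1$. Conversely, let $f$ be a realisation of $\Lambda_1$. Then $f(v,o)=f(v,0)+\phi_v(o)$, where $\phi_v$ is a linear isometry defined on the span of $O$. Let $uv$ be an edge of $G$. Observation~\ref{o-affine}, applied at $-o$, $0$ and $o$, gives $\phi_u=\phi_v$. The edges of length $2\sqrt2$ then show that $f(u,0)-f(v,0)$ is orthogonal to the $(d-2)$-dimensional image of $\phi_v$. Hence $v\mapsto f(v,0)/2$ realises each connected component of $G$ in a plane.

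\medskip
\noindent
{\bf Step 2: lowering the degree.}
Replace each vertex of $\Lambda_1$ by a path of copies, one for each incident edge, and give the edges of this path length $0$. We obtain a linkage $\Lambda_2$ of maximum degree at most $3$, with lengths in $\{0,2,2\sqrt2,4\}$. It has a realisation if and only if $\Lambda_1$ has one.

\medskip
\noindent
{\bf Step 3: separating the vertices.}
We define a linkage $\Lambda_3$. For each vertex $v$ of $\Lambda_2$, we take three vertices $v_1,v_2,v_3$. For each edge $uv$ of $\Lambda_2$, of length $\lambda$, we take two arrays of vertices
\[
M(j,k)\quad(1\leq j\leq 3,\ 0\leq k\leq 3)\qquad\text{and}\qquad M'(j,k)\quad(0\leq j\leq 3,\ 1\leq k\leq 3).
\]
Here $M(j,0)=u_j$ and $M'(0,k)=v_k$, and all other entries are new. In every row and column of either array, we join consecutive entries with length~$2$, and entries two apart with length~$4$. For all $j,k\in[3]$, we join $M(j,k)$ and $M'(j,k)$ with length $\lambda$ if $\lambda>0$, and we identify them if $\lambda=0$. Repeated edges have equal lengths and are kept only once. So $\Lambda_3$ has bounded maximum degree and lengths in $\{2,2\sqrt2,4\}$.

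Let $f$ be a realisation of $\Lambda_3$. It maps every row and column to equally spaced collinear points. In particular, $f(v_j)=q_v+jw_v$ for some vectors $q_v,w_v$. For an edge $uv$, the maps $f\circ M$ and $f\circ M'$ extend to maps on $\R^2$ that are affine in each variable. Their difference has norm $\lambda$ on $[3]^2$. By Observation~\ref{o-affine} it is constant on $[3]^2$, and hence on $\R^2$. Its value at $(0,0)$ is $q_u-q_v$. So $v\mapsto q_v$ is a realisation of $\Lambda_2$.

Conversely, let $v\mapsto q_v$ be a realisation of $\Lambda_2$. Let $w_v=2\rho_ve_1$ with $\rho_v\in\SO(d)$. We realise $\Lambda_3$ by
\[
v_j\mapsto q_v+jw_v,\qquad M(j,k)\mapsto q_u+jw_u+kw_v,\qquad M'(j,k)\mapsto q_v+jw_u+kw_v .
\]
Two distinct vertices have the same coefficients for all $w_v$ only if they are $M(j,k)$ and $M'(j,k)$ for one edge, in which case their distance is $\lambda\geq 2$. Any other two vertices differ by $c+\sum_v\gamma_vw_v$, where $c$ does not depend on the rotations and the $\gamma_v$ are integers, not all zero. If only one term is non-zero, then the norm is at least $2$. Otherwise, Observation~\ref{o-generic} applies. So for suitable rotations, no two vertices of $\Lambda_3$ have distance $0$ or~$1$.

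\medskip
\noindent
{\bf Step 4: raising the girth.}
Let $G'$ be obtained from $\Lambda_3$ by replacing each edge of length $r$ by a copy of $\Gamma_r$. Only three fixed graphs $\Gamma_r$ are used. So $G'$ can be constructed in polynomial time, and its maximum degree is bounded in terms of $d$ and $g$. Every cycle of $G'$ lies in one copy or crosses some copy from one terminal to the other. Hence $G'$ has girth at least $g$.

By Lemma~\ref{l-bar}(i), a realisation of $G'$ gives one of $\Lambda_3$, and thus a realisation of $G$ in the plane. Conversely, if $G$ has a realisation in the plane, then Step~3 places the vertices of $\Lambda_3$ at distinct points without unit distances. Applying Lemma~\ref{l-bar}(ii) to the edges of $\Lambda_3$ one by one gives a faithful embedding of $G'$.
\end{proof}

\section{Consequences and Open Problems}\label{s-con}

\subsection{The Beckman--Quarles Theorem}

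The hypothesis of the Beckman--Quarles theorem concerns all pairs of points at distance~$1$. Our gadgets show that a set of pairs without short cycles is enough.

\begin{theorem}\label{t-bq}
For all $d\geq 2$ and $g\geq 3$, the graph $U(\R^d)$ has a spanning subgraph of girth at least $g$ all of whose realisations in $\R^d$ are isometries.
\end{theorem}

\begin{proof}
Well-order the pairs of points at distance $2$ so that each pair has fewer than continuum many predecessors. For each pair $\{a,b\}$ in turn, we embed a copy of $\Gamma_2$ with terminals $a$ and $b$, whose other vertices avoid all earlier copies.

To do so, we place $(x,y)$ at $x+\rho y$, as in the proof of Lemma~\ref{l-bar}. Choose a plane through the origin that is orthogonal to no non-zero difference of two points of $Q$. Let $\rho$ rotate this plane and fix its orthogonal complement. Each unwanted coincidence excludes at most one angle of rotation. Fewer than continuum many points have been used so far, so some angle remains.

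Take the graph on $\R^d$ formed by the edges of all copies. For a cycle in this graph, consider the last copy that contains one of its edges. The non-terminal vertices of that copy lie in no earlier copy. So the cycle lies in the copy or crosses it between its terminals, and thus it is not short. By Lemma~\ref{l-bar}(i), every realisation preserves the distance $2$. By the Beckman--Quarles theorem~\cite{BQ53}, applied after rescaling, it is an isometry.
\end{proof}

\subsection{Open Problems}

The paths added in Lemma~\ref{l-pin} create vertices whose degree grows with $g$. This leads to our first problem.

\begin{open}
Can the bound $\Delta$ in Theorem~\ref{t-hard} be chosen independently of $g$?
\end{open}

\noindent
Our gadgets work for all realisations, and therefore cannot be bipartite. {\sc Unit Realisation} is trivial for bipartite graphs, but this says nothing about the other two problems.

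\begin{open}
Determine the complexity of {\sc Unit Embedding} and {\sc Faithful Unit Embedding} in the plane for bipartite graphs of large girth.
\end{open}

\end{document}
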